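\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=35mm,left=30mm,right=30mm]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the existence and deformation of\\ spacelike Zoll M\"obius strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Lorentzian M\"obius strips of non-constant curvature whose spacelike geodesics are all simple, closed and of the same length. This answers a question of Lafontaine left open by Mounoud and Suhr. We give explicit smooth examples with a Killing field, and prove that a real-analytic strip with these geodesics and a Killing field has constant curvature. We then deform the de Sitter strip into real-analytic examples without Killing fields, depending on arbitrarily many parameters. Thus Green's theorem on the projective plane has no Lorentzian counterpart, even for analytic metrics close to the standard one.
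\end{abstract}

\section{Introduction}

A Riemannian surface is called Zoll if its geodesics are all simple, closed and of the same length. The sphere carries many such metrics: those of revolution were described by Darboux and Zoll (see \cite[Chapter 4]{Besse}), and Guillemin \cite{Gui} deformed the round metric in the direction of any odd function. The projective plane, on the other hand, is rigid. By Green's solution of the Blaschke conjecture \cite{Green}, a Zoll metric on it has constant curvature, and Pries \cite{Pries} showed that it is enough to assume all geodesics closed.

A Lorentzian surface is called \emph{spacelike Zoll} if its spacelike geodesics are all simple, closed and of the same length. Such a surface is a cylinder or a M\"obius strip \cite{MS1}. The role of the round sphere is played by the de Sitter cylinder
$$dS=\{y\in\R^3,\ -y_0^2+y_1^2+y_2^2=1\},$$
and that of the projective plane by the \emph{de Sitter strip} $M_0=dS/\{\pm1\}$. Mounoud and Suhr \cite{MS2} constructed three infinite-dimensional families of spacelike Zoll cylinders with a Killing field. They also considered the following question, which they attribute to Lafontaine: \emph{is there a spacelike Zoll M\"obius strip of non-constant curvature?} Some of their cylinders are invariant by antipody. This gives smooth M\"obius strips of non-constant curvature whose spacelike geodesics are closed, but whether these strips are spacelike Zoll is left undecided in \cite{MS2}. It is also observed there that none of the three families provides a real-analytic example. To our knowledge, nothing more was known. We prove

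\begin{theorem}\label{main}
For every $d\geq1$, there are a ball $B\subset\R^d$ centered at $0$ and a family $(g_\eps)_{\eps\in B}$ of Lorentzian metrics on $M_0$, real-analytic on $B\times M_0$, such that\\
(i) $g_0$ is the de Sitter metric,\\
(ii) every $g_\eps$ is spacelike Zoll,\\
(iii) for $\eps\neq0$, the curvature of $g_\eps$ is not constant, and $g_\eps$ has no non-trivial local Killing field,\\
(iv) each homothety class of metrics meets $B$ in a set of Hausdorff dimension at most $6$.
\end{theorem}

The orientation covers of these strips are analytic ``Wiedersehen'' surfaces: all the spacelike geodesics issued from a point meet again at the antipodal point, after the same length.

We also study strips with a Killing field. For them, the question left in \cite{MS2} has a general answer.

\begin{theorem}\label{criterion}
Let $M$ be a smooth Lorentzian M\"obius strip whose orientation cover is spacelike Zoll. If $M$ has a non-trivial Killing field which is not everywhere spacelike, then $M$ is spacelike Zoll.
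\end{theorem}

The hypothesis holds for Killing fields of parabolic or hyperbolic type, in the terminology of \cite{MS2}; these are the types that occur in the antipodal examples of that paper. An explicit family of smooth spacelike Zoll strips is given in Proposition \ref{explicit}. Analytic examples cannot be reached in this way, because of the following obstruction.

\begin{theorem}\label{rigid}
A real-analytic spacelike Zoll M\"obius strip which has a non-trivial local Killing field has constant curvature.
\end{theorem}

\paragraph{Strategy of the proofs:}
The proofs of Theorems \ref{criterion} and \ref{rigid} use a tool from the work of Mehidi \cite{Meh} on Lorentzian tori without conjugate points. Along a geodesic, the normal component $\beta$ of a Killing field is a solution of the Jacobi equation, as already used by Bavard and Mounoud \cite{BM1}. When the geodesic is invariant under an isometry, this equation is a Hill equation. In \cite{Meh}, the global geometry is read from the translation operator on its solutions and from the distance between the zeros of $\beta$. The equations having only antiperiodic solutions are there the borderline case, which has to be avoided.

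Here they are the case we want. We show that a single antiperiodic solution, along a single invariant geodesic, makes the Zoll property descend from the cylinder to the strip. Since $\beta$ is such a solution, Theorem \ref{criterion} follows. Conversely, on an analytic Zoll strip the distance between the zeros of $\beta$ is locally independent of the geodesic, and this gives Theorem \ref{rigid}.

For Theorem \ref{main}, we give up the three Killing fields of $dS$ but keep their three Clairaut constants, as first integrals which are no longer linear in the velocity. They are obtained as boundary values of holomorphic discs. This idea, and the way a metric is recovered from the discs, are due to LeBrun and Mason \cite{LM} in the Riemannian case, where they lead to a new proof of Green's theorem. The Lorentzian conclusion is the opposite one because the boundary of a disc is now made of a spacelike arc and a timelike arc. We perturb the boundary condition on the timelike arc only. This allows a change of sign across the spacelike arc, which makes the perturbation compatible with the antipodal map. Finally, the Jacobi equation of one geodesic shows that the deformation is not trivial.

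\medskip
Paragraph 2 studies the Jacobi equation on a spacelike Zoll cylinder. Paragraph 3 deals with Killing fields, and contains the smooth examples and the proofs of Theorems \ref{criterion} and \ref{rigid}. Theorem \ref{main} is proved in paragraph 4.

\section{The Jacobi equation on a spacelike Zoll surface}

Spacelike geodesics are parametrized by arc length. On an oriented surface, we write $T=\dot\gamma$ and denote by $N$ the unit normal such that $(T,N)$ is positively oriented. The field $uN$ is a Jacobi field if and only if
\begin{equation}\label{jacobi}
u''+\kappa u=0,
\end{equation}
where $\kappa(t)$ is the curvature at $\gamma(t)$.

\subsection{The space of spacelike geodesics}

\begin{lemma}\label{plane}
Let $\Sigma$ be a spacelike Zoll cylinder. Every spacelike geodesic generates $\pi_1(\Sigma)$, and the bundle of unit spacelike vectors has two connected components $U$ and $-U$. The space $\Gamma$ of orbits of the geodesic flow in $U$ is diffeomorphic to $\R^2$.
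\end{lemma}

\begin{proof}
A simple closed spacelike curve cannot bound a disc, since a timelike line field on this disc would be transverse to the boundary. So it generates $\pi_1(\Sigma)$. The unit spacelike vectors at a point form two branches of a hyperbola, and these branches are not exchanged along a closed spacelike geodesic. Hence there are two components, each diffeomorphic to $\Sigma\times\R$. The geodesic flow is a free circle action on $U$ whose orbits generate $\pi_1(U)$. So $\Gamma$ is a simply connected non-compact surface.
\end{proof}

Taking normal components of variations identifies $T_\gamma\Gamma$ with the space of solutions of (\ref{jacobi}) along $\gamma$.

\begin{definition}\label{indicatrix}
Let $Z_\gamma(t)\in T_\gamma\Gamma$ be the solution of (\ref{jacobi}) which vanishes at $t$ with derivative $1$. The closed curve $Z_\gamma$ is called the indicatrix of $\gamma$.
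\end{definition}

Thus $Z_\gamma(t)$ is the variation of $\gamma$ obtained by applying hyperbolic rotations to $\dot\gamma(t)$. If $c$ and $s$ are the solutions with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$, then $Z_\gamma(t)=c(t)\,s-s(t)\,c$. This gives at once

\begin{fact}\label{ellipse}
The vectors $Z_\gamma$ and $Z_\gamma'$ are everywhere independent, and $Z_\gamma''+\kappa Z_\gamma=0$. In particular, if $\kappa$ is constant along $\gamma$, the indicatrix is an ellipse centered at the origin.
\end{fact}

\subsection{Invariant geodesics and antiperiodic solutions}

Let $M$ be a Lorentzian M\"obius strip, $\Sigma$ its orientation cover, and $\tau$ the deck involution of $\Sigma$.

\begin{proposition}\label{antiperiodic}
Assume that $\Sigma$ is spacelike Zoll, with geodesics of length $2\ell$. Then\\
(i) there is a spacelike geodesic $\gamma$ of $\Sigma$ such that
\begin{equation}\label{invariant}
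\tau(\gamma(t))=\gamma(t+\ell)\quad\text{for all }t;
\end{equation}
(ii) if the Jacobi equation of such a geodesic has a non-zero solution with $u(t+\ell)=-u(t)$, then every spacelike geodesic satisfies (\ref{invariant}), and $M$ is spacelike Zoll.
\end{proposition}

\begin{proof}
The geodesics of $U$ and those of $-U$ represent opposite generators of $\pi_1(\Sigma)$. Since $\pi_1(M)$ is abelian, $\tau$ acts trivially on $\pi_1(\Sigma)$. It therefore preserves $U$, and induces an involution $\bar\tau$ of $\Gamma$. An involution of $\R^2$ has a fixed point. If $\gamma$ is a fixed point, $\tau$ acts on the circle $\gamma$ as an isometric involution, without fixed point and preserving the orientation. This is (\ref{invariant}).

As $\tau$ reverses the orientation of $\Sigma$, it sends $N(t)$ to $-N(t+\ell)$. So the differential of $\bar\tau$ at $\gamma$ is the operator $u\mapsto-u(\cdot-\ell)$. It is an involution which preserves the Wronskian, hence it equals $\pm\mathrm{Id}$. Under the hypothesis of (ii), it equals $\mathrm{Id}$. Now $\bar\tau$ preserves some Riemannian metric on the connected surface $\Gamma$, so $\bar\tau$ is the identity. Every spacelike geodesic then satisfies (\ref{invariant}), and projects to a simple closed geodesic of length $\ell$.
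\end{proof}

\begin{corollary}\label{converse}
If $M$ is spacelike Zoll, with geodesics of length $\ell$, then $\Sigma$ is spacelike Zoll, and all its spacelike geodesics have length $2\ell$ and satisfy (\ref{invariant}).
\end{corollary}

\begin{proof}
The set of spacelike directions of $M$ is connected, so the spacelike geodesics of $M$ are all one-sided or all two-sided. In both cases $\Sigma$ is spacelike Zoll. By Proposition \ref{antiperiodic} (i), one of them is one-sided, hence all of them are.
\end{proof}

\section{Spacelike Zoll M\"obius strips with a Killing vector field}

We recall the notations of \cite{BM2} and \cite{Meh}. Let $K$ be a Killing field on an oriented Lorentzian surface with area form $\nu$. Along a spacelike geodesic, write $K=CT+\beta N$. Then $C$ is constant (the Clairaut constant), and $\beta$ is a solution of (\ref{jacobi}). The form $i_K\nu$ is closed. A primitive $x$ of it is called a transverse coordinate, and along the geodesic
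\begin{equation}\label{clairaut}
x'=-\beta,\qquad x'^2=C^2-\langle K,K\rangle .
\end{equation}
Near a point where $K\neq0$, we have $\langle K,K\rangle=f(x)$ for some function $f$, and the curvature is $f''(x)/2$.

\subsection{The Zoll property from the Killing vector field}

\begin{proof}[Proof of Theorem \ref{criterion}]
Lift the Killing field to a field $K$ on $\Sigma$, so that $\tau_*K=K$. Let $\gamma\in\Gamma$ satisfy (\ref{invariant}). Since $\tau$ reverses $N$, we have $\beta(t+\ell)=-\beta(t)$ along $\gamma$. By Proposition \ref{antiperiodic}, it suffices to show that $\beta$ is not identically zero.

Suppose that $K=CT$ along $\gamma$. The zeros of $K$ are isolated, so $C\neq0$. Two distinct elements of $\Gamma$ are transverse closed curves. Hence the number of intersection points with $\gamma$ is locally constant on the connected set $\Gamma\setminus\{\gamma\}$, and every spacelike geodesic meets $\gamma$. Two unit spacelike vectors $T,T_1$ of a Lorentzian plane satisfy $|\langle T,T_1\rangle|\geq1$. So every spacelike geodesic has a Clairaut constant of absolute value at least $|C|$. But at a point where $K$ is timelike, null or zero, there are unit spacelike vectors $T_1$ with $\langle K,T_1\rangle$ arbitrarily small. This is a contradiction.
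\end{proof}

\begin{remark}
The hypothesis on the type of $K$ cannot be removed. The quotient of $(\R^2,\cosh^2r\,d\varphi^2-dr^2)$ by $(r,\varphi)\mapsto(-r,\varphi+2\pi)$ has the Killing field $\partial_\varphi$, and its orientation cover is spacelike Zoll. The geodesic $r=0$ has length $2\pi$, and the other spacelike geodesics have length $4\pi$.
\end{remark}

\subsection{A class of smooth examples}

On $dS$, the Killing field $K=y_1\partial_{y_0}+y_0\partial_{y_1}$ satisfies $\langle K,K\rangle=y_2^2-1$. It descends to $M_0$. The region of $M_0$ where it is timelike is identified with $\{y_1>|y_0|\}\subset dS$, and has coordinates $(z,\psi)\in\,]-1,1[\,\times\R$ given by
$$y=(\sqrt{1-z^2}\sinh\psi,\ \sqrt{1-z^2}\cosh\psi,\ z).$$
Let $h$ be a smooth odd function with $|h|<1$, supported in $]-z_0,z_0[$ for some $z_0<1$. Define a metric $g^h$ on $M_0$ by
$$g^h=\frac{(1+h(z))^2}{1-z^2}\,dz^2-(1-z^2)\,d\psi^2$$
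in this region, and by the de Sitter metric elsewhere. The band $\{|z|\leq z_0\}$ is closed in $M_0$, so $g^h$ is smooth, and $K$ is a Killing field for it. This is the classical deformation of Darboux and Zoll, which is applied to Lorentzian cylinders in \cite{MS2}. The point here is that the region where $K$ is timelike embeds in the strip, so that antipody puts no further condition on $h$.

\begin{proposition}\label{explicit}
The metric $g^h$ is spacelike Zoll, with geodesics of length $\pi$. Its curvature is constant only if $h=0$.
\end{proposition}

\begin{proof}
In the band, a spacelike geodesic satisfies
$$(1-z^2)\psi'=-C,\qquad (1+h)^2z'^2=1+C^2-z^2 .$$
So it crosses the band with $z$ strictly monotone. Its length in the band and, up to sign, the variation of $\psi$ are
$$\int_{-z_0}^{z_0}\frac{(1+h)\,dz}{\sqrt{1+C^2-z^2}}\qquad\text{and}\qquad\int_{-z_0}^{z_0}\frac{C\,(1+h)\,dz}{(1-z^2)\sqrt{1+C^2-z^2}} .$$
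Since $h$ is odd, neither depends on $h$. Thus the geodesic leaves the band at the same time, at the same point and with the same velocity as the de Sitter geodesic entering with the same vector. A spacelike geodesic of the de Sitter strip is simple, has length $\pi$, and lifts to an arc on which $y_2=\sqrt{1+C^2}\cos t$, $0\leq t\leq\pi$. It crosses the band exactly once, and the first assertion follows.

A transverse coordinate is $x=z+\int_{-1}^zh$, and $f(x)=z^2-1$. Note that $x=z$ for $|z|\geq z_0$. If the curvature is constant, it equals $1$, so that $f(x)=x^2-1$. Then $x=z$ everywhere and $h=0$.
\end{proof}

\subsection{An obstruction in the analytic case}

The next lemma is a variant of Abel's solution of the tautochrone problem.

\begin{lemma}\label{abel}
Let $f$ be even and analytic near $[-A,A]$, with $f<E_0:=f(A)$ on $]-A,A[$ and $f'(A)\neq0$. For $E$ close to $E_0$, let $A_E$ be the solution of $f(A_E)=E$ close to $A$, and set
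$$\omega(E)=\int_0^{A_E}\frac{dx}{\sqrt{E-f(x)}} .$$
If $\omega$ is constant near $E_0$, then $f$ is a polynomial of degree $2$.
\end{lemma}

\begin{proof}
Let $E_*<E_0$ be the largest critical value of $f$ on $[-A,A]$. For $E\in\,]E_*,E_0]$, the set $\{f\leq E\}\cap[-A,A]$ is an interval $[-A_E,A_E]$, with $f<E$ in its interior and $f'(A_E)\neq0$. The substitution $x=A_E\sin\theta$ shows that $\omega$ is analytic on $]E_*,E_0]$, hence constant there.

When $E$ decreases to $E_*$, $A_E$ decreases to some $A_*$. The interval $[0,A_*]$ contains a critical point $x_*$ with $f(x_*)=E_*$, and on this interval $0\leq E_*-f(x)=O((x-x_*)^2)$. If $A_*>0$, Fatou's lemma gives $\omega(E)\to\infty$, which is false. So $A_*=0$, and $f$ is increasing on $[0,A]$. By Fubini's theorem,
$$\pi A_E=\int_{f(0)}^E\frac{\omega\,dE'}{\sqrt{E-E'}}=2\omega\sqrt{E-f(0)},$$
that is, $f(x)=f(0)+(\pi x/2\omega)^2$.
\end{proof}

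\begin{proof}[Proof of Theorem \ref{rigid}]
On a simply connected analytic pseudo-Riemannian manifold, a Killing field defined on a connected open set extends to a global analytic Killing field (\cite{Nom}, \cite{Amo}). We thus get a non-trivial Killing field $K$ on the universal cover $\widetilde M$. By Corollary \ref{converse}, a generator $\widetilde\tau$ of the deck group satisfies $\widetilde\tau(\gamma(t))=\gamma(t+\ell)$ for all the lifts $\gamma$ of geodesics of $U$. The conservation of their Clairaut constants gives $\widetilde\tau_*K=K$. Since $\widetilde\tau$ reverses the orientation, we can choose the transverse coordinate so that $x\circ\widetilde\tau=-x$.

Take such a geodesic $\gamma$ with $C\neq0$ and $\beta\not\equiv0$, and write $x(t)=x(\gamma(t))$. Then $x(t+\ell)=-x(t)$, so the range of $x(t)$ is an interval $[-A,A]$ with $A>0$. As $K$ does not vanish on $\gamma$, near each point of $\gamma$ we have $\langle K,K\rangle=f(x)$ for an analytic germ $f$. These germs are continuations of one another along a path in $\R$. Such a continuation is single-valued, because a local homeomorphism from a connected Hausdorff $1$-manifold to $\R$ is injective (compare \cite{BM2}). We obtain one analytic function $f$ near $[-A,A]$. It is even, since $\langle K,K\rangle$ is invariant under $\widetilde\tau$.

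By (\ref{clairaut}), $x'^2=C^2-f(x)$, hence $x''=-f'(x)/2$. The zeros of $\beta=-x'$ are simple, and $x(t)$ is symmetric about each of them. So $x(t)$ oscillates monotonically between $-A$ and $A$, and $f$ satisfies the first hypotheses of Lemma \ref{abel}, with $E_0=C^2$. The distance between two consecutive zeros of $\beta$ is $2\omega(C^2)$.

Now rotate $\dot\gamma$ slightly at a point where $\beta\neq0$. The square $E$ of the Clairaut constant takes all values close to $E_0$. On $[0,\ell]$, the new function $x(t)$ satisfies the same equations with $C^2=E$, and $(x,x')(\ell)=-(x,x')(0)$. As $f$ is even, $\ell$ is an integer multiple of $2\omega(E)$. By continuity, $\omega$ is constant near $E_0$. Lemma \ref{abel} shows that the curvature $f''/2$ is constant near $\gamma$, hence everywhere.
\end{proof}

\section{Analytic deformations of the de Sitter strip}

We first introduce a family of complex flows on $\R^3$. We use it in paragraph \ref{loops} to attach a loop in $\CC^3$ to each point of the cylinder. These loops define the metrics (paragraph \ref{metric}), whose Jacobi equation is studied in paragraph \ref{variation}.

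\subsection{Notations and a family of complex flows}

Let $Q(y)=-y_0^2+y_1^2+y_2^2$. We also write $Q(y,y')$ for its polar form, extended $\CC$-bilinearly. The symbols $y\cdot y'$, $|y|$ and $y\times y'$ refer to the Euclidean structure of $\R^3$. Set $J=\mathrm{diag}(-1,1,1)$, so that $Q(y,Jy')=y\cdot y'$. The $2$-form $\Omega=\det(y,\cdot,\cdot)$ restricts to an area form on the hyperbolic plane $\HH=\{Q=-1,\ y_0>0\}$. We put $o=(1,0,0)$.

Let $\Sigma$ be the interior of $\overline\Sigma=[-\frac\pi4,\frac\pi4]\times\R/2\pi\Z$. For $m=(\rho,\varphi)\in\overline\Sigma$, set
$$\lambda=\sqrt{\cos2\rho},\qquad a=(\cos\rho,\ \sin\rho\cos\varphi,\ \sin\rho\sin\varphi),\qquad b=(0,-\sin\varphi,\cos\varphi).$$
The pair $(a,b)$ is orthonormal for the Euclidean structure. The involution $\tau(\rho,\varphi)=(-\rho,\varphi+\pi)$ changes $(\lambda,a,b)$ into $(\lambda,a,-b)$. The substitution $\tanh r=\tan\rho$ transforms
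\begin{equation}\label{desitter}
\lambda^{-2}\cos^2\rho\;d\varphi^2-\lambda^{-4}d\rho^2
\end{equation}
into $\cosh^2r\,d\varphi^2-dr^2$. It identifies $\Sigma$ with $dS$, and $\tau$ with the antipodal map.

For $\eps=(\eps_2,\dots,\eps_{d+1})\in\R^d$, define on $\R^3\setminus\{0\}$
$$H_\eps(y)=\sum_{j=2}^{d+1}\eps_j\,\frac{\mathrm{Re}\,(y_1+iy_2)^{2j}}{|y|^{2j+9}},\qquad X_\eps(y)=Jy\times\nabla H_\eps(y).$$
The vector field $X_\eps$ is analytic, positively homogeneous of degree $-9$, and \emph{even}: $X_\eps(-y)=X_\eps(y)$. Since $Jy=\frac12\nabla Q$, it is divergence free and it preserves $Q$. As it is linear in $\eps$, for small $\eps$ its flow $\Phi^\eps_z(y)$ extends to complex times $|z|<2|y|^{10}$. The extension takes values in $\CC^3$, is holomorphic in $z$, and is analytic in $(\eps,z,y)$.

\begin{fact}\label{flow}
For $y\in\R^3\setminus\{0\}$ and $r>0$, we have\\
(a) $Q(\Phi^\eps_z(y))=Q(y)$ and $\overline{\Phi^\eps_z(y)}=\Phi^\eps_{\bar z}(y)$;\\
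(b) $\Phi^\eps_{r^{10}z}(ry)=r\,\Phi^\eps_z(y)$ and $\Phi^\eps_{-z}(-y)=-\Phi^\eps_z(y)$;\\
(c) for $|z|<2$, the map $y\mapsto\Phi^\eps_{zQ(y)^5}(y)$ pulls $\Omega$ back to $\Omega$.
\end{fact}

\begin{proof}
By analytic continuation, it suffices to consider real $z$. Then (a) and (b) are clear. The map in (c) is the flow of $Q^5X_\eps$. This field is divergence free and homogeneous of degree $1$. So it preserves the volume form and the Euler field, hence their contraction $\Omega$.
\end{proof}

\subsection{A family of holomorphic loops}\label{loops}

Let $\E$ be the space of maps $\xi:\R^2\setminus\{0\}\to\CC^3$ such that $\xi(tv)=t\,\xi(v)$ for all real $t\neq0$, and whose restriction to the circle $v=(\cos\theta,\sin\theta)$ is in the Sobolev space $H^3$. Such a map is of class $C^2$, and its Fourier series in $\theta$ has only odd frequencies. We denote by $\E_\R$ the subspace of real maps, by $\E^+$ the subspace where all frequencies are $\geq-1$, and by $\E^-$ the one where they are $\leq-3$. Let $\Pi$ be the projection on $\E^-$ along $\E^+$, and $P$ the projection on the frequencies $\pm1$. We will use repeatedly that \emph{a real function whose frequencies are $\geq-n$ is a trigonometric polynomial of degree at most $n$}.

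For $m\in\overline\Sigma$, set
$$y^0_m(v)=v_1a+v_2b,\qquad q_\lambda(v)=Q(y^0_m(v))=v_2^2-\lambda^2v_1^2,$$
$$w_\lambda(v)=\mathrm{sign}(v_2)\,\max(q_\lambda(v),0)^5 .$$
Since $q_\lambda\leq0$ where $v_2=0$, the function $w_\lambda$ is of class $C^4$ in $(m,\theta)$, up to the boundary of $\overline\Sigma$. It is odd, positively homogeneous of degree $10$, and bounded by $1$ on the circle. By Fact \ref{flow} (b), for $y\in\E_\R$ close to $y^0_m$, the formula
\begin{equation}\label{boundary}
\xi(v)=\Phi^\eps_{i\,w_\lambda(v)}(y(v))
\end{equation}
defines an element of $\E$. Finally, let $S_m\subset\E_\R$ be the $3$-dimensional space of the maps
$$v\mapsto v_1J(k_1a+k_2b)+v_2J(k_2a+k_3b),\qquad k\in\R^3 .$$

\begin{proposition}\label{ift}
There are $\delta>0$ and a ball $B\subset\R^d$ centered at $0$ such that, for $(\eps,m)\in B\times\overline\Sigma$, there is a unique $y=y_{\eps,m}\in\E_\R$ with $\|y-y^0_m\|<\delta$ for which the map $\xi=\xi_{\eps,m}$ of (\ref{boundary}) satisfies
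\begin{equation}\label{system}
\xi\in\E^+,\qquad Q(\xi)=q_\lambda,\qquad P(y-y^0_m)\in S_m .
\end{equation}
The maps $y_{\eps,m}$ and $\xi_{\eps,m}$ are $C^1$ functions of $(\eps,m)$ with values in $\E$, equal to $y^0_m$ for $\eps=0$, and
\begin{equation}\label{symmetry}
\xi_{\eps,\tau(m)}(v_1,v_2)=\overline{\xi_{\eps,m}(v_1,-v_2)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi_0$ be the projection of real functions on the frequencies $0,\pm2$, that is, on quadratic forms in $v$. If $\xi\in\E^+$, then $Q(\xi)=Q(y)$ is real and has even frequencies $\geq-2$, so it equals $\Pi_0Q(y)$. Hence the first two conditions of (\ref{system}) are equivalent to
\begin{equation}\label{system2}
\Pi\,\Phi^\eps_{iw_\lambda}(y)=0,\qquad\Pi_0Q(y)=q_\lambda .
\end{equation}
The third one says that $y-y^0_m$ is the sum of an element of $S_m$, with coordinates $k$, and of a map $y^\sharp\in\E_\R\cap\ker P$.

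Composition with an analytic map is an analytic operation on the Banach algebra $H^3$, and $m\mapsto w_\lambda\in H^3$ is $C^1$. So (\ref{system2}) is of class $C^1$ in $(\eps,m,k,y^\sharp)$. For $\eps=0$ it has the solution $(k,y^\sharp)=0$, where its differential is
$$(k,y^\sharp)\longmapsto\Big(\Pi y^\sharp,\ \ 2(k_1v_1^2+2k_2v_1v_2+k_3v_2^2)+2\,\Pi_0Q(y^0_m,y^\sharp)\Big).$$
This is an isomorphism, because $\Pi$ is an $\R$-linear isomorphism from $\E_\R\cap\ker P$ onto $\E^-$. Existence, uniqueness and regularity follow from the implicit function theorem and the compactness of $\overline\Sigma$.

To prove (\ref{symmetry}), put $y^*(v)=y_{\eps,m}(v_1,-v_2)$. Then $\|y^*-y^0_{\tau(m)}\|<\delta$ and $P(y^*-y^0_{\tau(m)})\in S_{\tau(m)}$. Since $w_\lambda(v_1,-v_2)=-w_\lambda(v)$, Fact \ref{flow} (a) shows that $\Phi^\eps_{iw_\lambda}(y^*)$ is the right-hand side of (\ref{symmetry}). This map has the same frequencies as $\xi_{\eps,m}$, and its image by $Q$ is $q_\lambda$. By uniqueness, $y^*=y_{\eps,\tau(m)}$.
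\end{proof}

The function $w_\lambda$ is not analytic. However, for $m$ in the open cylinder $\Sigma$, a linear change of variable makes it independent of $m$. For $\lambda>0$, let $(R_\lambda\xi)(v)=\xi(v_1/\lambda,v_2)$. This is an automorphism of $\E$, and it preserves $\E^+$. Indeed, writing $v=v_1+iv_2$, the elements of $\E^+$ are the elements of $\E$ of the form $\bar v\,F(v/\bar v)$, with $F$ holomorphic in the unit disc. A real linear map of positive determinant multiplies $\bar v$ by an affine function of $v/\bar v$, and acts on $v/\bar v$ by an automorphism of the disc. Setting $\hat y=R_\lambda y_{\eps,m}$ and $\hat\xi=R_\lambda\xi_{\eps,m}$, we therefore have
\begin{equation}\label{hat}
\hat\xi=\Phi^\eps_{iw_1}(\hat y)\in\E^+,\qquad Q(\hat\xi)=Q(\hat y)=v_2^2-v_1^2 .
\end{equation}

\begin{lemma}\label{analytic}
The map $(\eps,m)\mapsto\hat\xi\in\E$ is real-analytic on $B\times\Sigma$.
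\end{lemma}

\begin{proof}
Locally in $m$, write the last condition of (\ref{system}) as $\Lambda_mP(y-y^0_m)=0$, where $\Lambda_m$ is a linear map onto $\R^3$ depending analytically on $m$. Together with (\ref{system2}), this is a system of three equations on $\E_\R$. Taking $B$ small, its differential $(D_1,D_2,D_3)$ at $y_{\eps,m}$ is invertible. In other words, $D_1$ is onto and $(D_2,D_3)$ is bijective on $\ker D_1$.

The map $\hat y$ depends continuously on $(\eps,m)$, and solves
$$\Pi\,\Phi^\eps_{iw_1}(\hat y)=0,\qquad\Pi_0Q(\hat y)=q_1,\qquad\Lambda_mP(R_\lambda^{-1}\hat y-y^0_m)=0 .$$
This system is analytic in $(\eps,m,\hat y)$. The first two equations do not involve $m$. In the third one, a change of variable expresses the coefficients of $PR_\lambda^{-1}\hat y$ as integrals of $\hat y$ against kernels which are analytic in $(\lambda,\theta)$.

Let $(\hat D_1,\hat D_2,\hat D_3)$ be its differential at $\hat y$. Since $R_\lambda$ induces an automorphism of $\E/\E^+\simeq\E^-$, the operator $\hat D_1R_\lambda$ is onto and has the same kernel as $D_1$. Also $\hat D_3R_\lambda=D_3$. If $\dot y\in\ker D_1$, the corresponding variation $\dot\xi$ lies in $\E^+$, so the real function $2Q(y,\dot y)=2Q(\xi,\dot\xi)$ is a quadratic form in $v$. This form is $D_2\dot y$, and $\hat D_2R_\lambda\dot y$ is the same form evaluated at $(v_1/\lambda,v_2)$. Hence $(\hat D_1,\hat D_2,\hat D_3)$ is invertible. By the analytic implicit function theorem, $\hat y$ is analytic in $(\eps,m)$, and so is $\hat\xi$.
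\end{proof}

\subsection{The metrics and their spacelike geodesics}\label{metric}

We fix $\eps$, and view $\hat\xi$ as a $C^2$ map from $\Sigma\times(\R^2\setminus\{0\})$ to $\CC^3$. We write $d_m$ for the differential along $\Sigma$. The ball $B$ will be reduced a finite number of times.

\begin{lemma}\label{form}
There are real $1$-forms $e^1,e^2$ on $\Sigma$, analytic in $(\eps,m)$, and a real cubic form $\chi_m(v)$ such that
$$\hat\xi^*\Omega=(v_1dv_2-v_2dv_1)\wedge(v_1e^1+v_2e^2)+\chi_m(v)\,d\rho\wedge d\varphi .$$
The pair $(\lambda^2e^1,\lambda e^2)$ equals $(-d\rho,\cos\rho\,d\varphi)$ for $\eps=0$, and converges to it uniformly on $\Sigma$ when $\eps\to0$.
\end{lemma}

\begin{proof}
The form $\hat\xi^*\Omega$ is real. Indeed, $\hat\xi=\hat y$ where $|v_2|<|v_1|$. Where $|v_2|>|v_1|$, (\ref{hat}) gives $\hat\xi=\Phi^\eps_{\pm iQ(\hat y)^5}(\hat y)$, so that $\hat\xi^*\Omega=\hat y^*\Omega$ by Fact \ref{flow} (c). The remaining points follow by continuity.

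By homogeneity, $\hat\xi^*\Omega=|v|^3(d\theta\wedge\eta+\chi\,d\rho\wedge d\varphi)$, where
$$\eta=\det(\hat\xi,\partial_\theta\hat\xi,d_m\hat\xi),\qquad\chi=\det(\hat\xi,\partial_\rho\hat\xi,\partial_\varphi\hat\xi)$$
are evaluated on the circle. Both have odd frequencies. Those of $\chi$ are $\geq-3$. In $\eta$ we may replace $\partial_\theta\hat\xi$ by $\partial_\theta\hat\xi+i\hat\xi$, whose frequencies are $\geq1$; so those of $\eta$ are $\geq-1$. Being real, $\eta$ is of the form $\cos\theta\,e^1+\sin\theta\,e^2$, and $|v|^3\chi$ is a cubic form. The analyticity of $e^1,e^2$ follows from Lemma \ref{analytic}.

On the circle, $\eta=\det(\partial_{v_1}\hat\xi,\partial_{v_2}\hat\xi,d_m\hat\xi)$. Substituting $\hat\xi(v)=\xi(v_1/\lambda,v_2)$, we find that $\lambda^2e^1$ and $\lambda e^2$ are the values of $\det(\partial_{v_1}\xi,\partial_{v_2}\xi,d_m\xi)$ at $v=(1,0)$ and $v=(0,1)$. By Proposition \ref{ift}, these values are continuous on $B\times\overline\Sigma$. For $\eps=0$, they are $\det(a,b,da)=-d\rho$ and $\det(a,b,db)=\cos\rho\,d\varphi$.
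\end{proof}

For $B$ small, $(e^1,e^2)$ is therefore a coframe on the whole of $\Sigma$. We define
$$g_\eps=(e^2)^2-(e^1)^2 .$$
This is an analytic family of Lorentzian metrics, and $g_0$ is the metric (\ref{desitter}). We identify $\Sigma\times\R$ with one component of the bundle of unit spacelike covectors, by sending $(m,\sigma)$ to $\sinh\sigma\,e^1+\cosh\sigma\,e^2$. The Liouville form becomes
$$\alpha=\sinh\sigma\;e^1+\cosh\sigma\;e^2,$$
and the orbits of the geodesic flow are the integral curves of $\ker d\alpha$. Every spacelike geodesic is obtained in this way, up to orientation. Set
$$p_\eps(m,\sigma)=\hat\xi_{\eps,m}(\cosh\sigma,\sinh\sigma).$$
By (\ref{hat}), $p_\eps$ is real and $Q(p_\eps)=-1$. It takes values in $\HH$, by continuity from
$$p_0=\lambda^{-1}\cosh\sigma\;a+\sinh\sigma\;b .$$
The next lemma shows that $p_\eps$ is a first integral. It replaces the Clairaut constants of the de Sitter metric.

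\begin{lemma}\label{liouville}
We have $p_\eps^*\Omega=d\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{form},
$$p_\eps^*\Omega-d\alpha=\chi_m(\cosh\sigma,\sinh\sigma)\,d\rho\wedge d\varphi-\sinh\sigma\,de^1-\cosh\sigma\,de^2=:G\,d\rho\wedge d\varphi .$$
This form is closed, since $p_\eps$ takes values in a surface. So $G$ does not depend on $\sigma$. But for fixed $m$, $G$ is a linear combination of $e^{\pm\sigma}$ and $e^{\pm3\sigma}$. Hence $G=0$.
\end{proof}

\begin{proposition}\label{zoll}
The cylinder $(\Sigma,g_\eps)$ is spacelike Zoll, and $p_\eps$ induces a $C^2$ diffeomorphism from its space of geodesics $\Gamma$ onto $\HH$. The involution $\tau$ is an isometry of $g_\eps$, and the quotient metric on $M_0$ is spacelike Zoll.
\end{proposition}

\begin{proof}
\emph{The geodesics are closed.} The form $d\alpha$ vanishes nowhere. By Lemma \ref{liouville}, $p_\eps$ is a submersion, and the components of its fibres are the orbits of the geodesic flow. For $B$ small, we have $|y_{\eps,m}(v)|\geq|v|/2$, hence
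$$|p_\eps(m,\sigma)|=|y_{\eps,m}(\lambda^{-1}\cosh\sigma,\sinh\sigma)|\geq\frac{\cosh\sigma}{2\lambda}.$$
As $\lambda\to0$ at both ends of $\Sigma$, the submersion $(\eps,m,\sigma)\mapsto(\eps,p_\eps(m,\sigma))$ is proper. By Ehresmann's theorem, it is a fibre bundle over $B\times\HH$. One of its fibres is the circle $p_0^{-1}(o)=\{\rho=\sigma=0\}$. So every fibre is a circle, on which $\varphi$ has degree $\pm1$.

\emph{They are simple.} The velocity $T$ at $(m,\sigma)$ satisfies $e^1(T)=-\sinh\sigma$ and $e^2(T)=\cosh\sigma$. Since $\lambda\leq1$, we get $|\lambda^2e^1(T)|\leq\lambda e^2(T)$. By the uniform convergence in Lemma \ref{form}, this forces $d\varphi(T)>0$ when $B$ is small. Each geodesic is thus a graph over the circle of the variable $\varphi$.

\emph{They have the same length.} The length of a fibre is the integral of $\alpha$ over it. The form $d\alpha=p_\eps^*\Omega$ vanishes on the annulus lying over an arc of $\HH$, and Stokes' formula applies.

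\emph{They are invariant under $\tau$.} Let $\hat\tau(m,\sigma)=(\tau(m),-\sigma)$. By (\ref{symmetry}), $p_\eps\circ\hat\tau=p_\eps$, so $\hat\tau^*d\alpha=d\alpha$. Comparing the terms containing $d\sigma$, we get $\tau^*e^1=-e^1$ and $\tau^*e^2=e^2$. Hence $\tau$ is an isometry, and $\hat\tau$ is its action on unit covectors. This action preserves each fibre of $p_\eps$. So every spacelike geodesic satisfies (\ref{invariant}), and projects to a simple closed geodesic of half its length.
\end{proof}

\subsection{Variation of the Jacobi equation}\label{variation}

Let $\gamma_\eps$ be the geodesic $p_\eps^{-1}(o)$. Under the diffeomorphism $\Gamma\simeq\HH$, its indicatrix is the curve described by $\pm\partial_\sigma p_\eps$ along this fibre; the sign does not matter, since $p_\eps\circ\hat\tau=p_\eps$ makes the curve symmetric about the origin. It lies in the Euclidean plane $T_o\HH=\{y_0=0\}$.

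By the implicit function theorem, the fibre is a graph $(\rho,\sigma)=(\rho_\eps(\varphi),\sigma_\eps(\varphi))$, of class $C^2$ in $(\eps,\varphi)$. For $\eps=0$, the indicatrix is the unit circle described by $b$, whose polar angle is $\vartheta=\varphi+\pi/2$. So for small $\eps$, it has a polar equation $|Z|^{-2}=\varrho_\eps(\vartheta)$, with $\varrho$ of class $C^1$ in $(\eps,\vartheta)$ and $\varrho_0=1$.

\begin{lemma}\label{firstorder}
For $2\leq j\leq d+1$,
$$\frac{\partial\varrho_\eps}{\partial\eps_j}\Big|_{\eps=0}=\mu_j\sin(2j\vartheta),\qquad\text{where}\quad\mu_j=\frac{4j}{\pi}\int_{\pi/4}^{3\pi/4}|\cos2\theta|^5\sin^{2j-3}\theta\,d\theta>0 .$$
\end{lemma}

\begin{proof}
A dot denotes the derivative with respect to $\eps_j$ at $\eps=0$. Since $Q(\partial_\sigma p_0)=1$ on all of $\Sigma\times\R$, the displacement of the fibre does not contribute to $\dot\varrho$. We may thus work at $\rho=\sigma=0$. There $\lambda=1$, $\hat\xi=\xi$, $y^0=\cos\theta\,o+\sin\theta\,b$, and $\partial_\sigma p_\eps=\partial_\theta\xi|_{\theta=0}$. Let $\dot\xi_o=\dot\xi\cdot o$ and $\dot\xi_b=\dot\xi\cdot b$. Then
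$$\dot\varrho=-2\,\partial_\theta\dot\xi_b|_{\theta=0}.$$

Differentiating $Q(\xi)=q_1$ gives $\dot\xi_o\cos\theta=\dot\xi_b\sin\theta$. Therefore the function
$$F:=e^{i\theta}(\dot\xi_b-i\dot\xi_o)=\dot\xi_b\cos\theta+\dot\xi_o\sin\theta$$
satisfies $\dot\xi_b=F\cos\theta$, and $\dot\varrho=-2F'(0)$. As $\dot\xi\in\E^+$, the function $F$ is $\pi$-periodic with non-negative frequencies. So it is determined, up to a real constant, by its imaginary part:
$$\mathrm{Re}\,F(\theta)=\mathrm{const}+\frac1\pi\,\mathrm{p.v.}\!\int_0^\pi\mathrm{Im}\,F(\theta')\cot(\theta'-\theta)\,d\theta' .$$

By (\ref{boundary}), $\mathrm{Im}\,\dot\xi=w_1\dot X(y^0)$. Using $(\sin\theta\,o+\cos\theta\,b)\times Jy^0=o\times b=\partial_\varphi b$, we obtain
$$\mathrm{Im}\,F=w_1\,\nabla\dot H(y^0)\cdot\partial_\varphi b=\frac{w_1}{\sin\theta}\,\partial_\varphi\big(\dot H(y^0)\big).$$
Now $\dot H(y^0)=\sin^{2j}\theta\,\cos(2j\vartheta)$, so that $\mathrm{Im}\,F=-2j\,w_1\sin^{2j-1}\theta\,\sin(2j\vartheta)$. On $[0,\pi]$, the function $w_1$ equals $|\cos2\theta|^5$ on $[\pi/4,3\pi/4]$ and vanishes elsewhere. In particular $\mathrm{Im}\,F$ vanishes near $\theta=0$, and
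$$F'(0)=\frac1\pi\int_0^\pi\frac{\mathrm{Im}\,F(\theta)}{\sin^2\theta}\,d\theta=-\frac{\mu_j}{2}\sin(2j\vartheta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions (i) and (ii) were proved in paragraph \ref{metric}. Define $\mathcal C:B\to\R^d$ by
$$\mathcal C_j(\eps)=\frac1\pi\int_0^{2\pi}\varrho_\eps(\vartheta)\sin(2j\vartheta)\,d\vartheta,\qquad2\leq j\leq d+1 .$$
We have $\mathcal C(0)=0$, and by Lemma \ref{firstorder} the differential of $\mathcal C$ at $0$ is invertible. Reduce $B$ so that $\mathcal C$ is a $C^1$ diffeomorphism onto its image.

If $g_\eps$ has constant curvature, the indicatrix of $\gamma_\eps$ is a centered ellipse by Fact \ref{ellipse}. Then $\varrho_\eps$ is a linear combination of $1$, $\cos2\vartheta$ and $\sin2\vartheta$. So $\mathcal C(\eps)=0$, and $\eps=0$. Together with Theorem \ref{rigid}, this proves (iii).

Finally, fix $\eps'\in B$. Consider the $6$-dimensional manifold of pairs $(\gamma,L)$, where $\gamma$ belongs to the space of geodesics $\Gamma$ of $(\Sigma,g_{\eps'})$ and $L:T_\gamma\Gamma\to\R^2$ is a linear isomorphism. The polar angle $\vartheta$ of $LZ_\gamma$ has non-vanishing derivative, by Fact \ref{ellipse}. So the integrals
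$$\frac1\pi\oint|LZ_\gamma|^{-2}\sin(2j\vartheta)\,|d\vartheta|,\qquad2\leq j\leq d+1,$$
define a smooth map from this manifold to $\R^d$, whose image has Hausdorff dimension at most $6$. A homothety between $(M_0,g_\eps)$ and $(M_0,g_{\eps'})$ lifts to the orientation covers, and preserves the Jacobi equations up to an affine change of parameter. It therefore identifies the indicatrix of $\gamma_\eps$ with one of the curves $LZ_\gamma$, and $\mathcal C(\eps)$ lies in this image. This proves (iv).
\end{proof}

\end{document}
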